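\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main~Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\of}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\restrict}{\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Instances of the GCH below a strongly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $\kappa$ is strongly compact, then for unboundedly many singular strong limit cardinals $\alpha<\kappa$, the cardinal $\lambda=2^\alpha$ satisfies $\lambda^{<\lambda}=\lambda$. Moreover, either $\lambda$ is the successor of a singular cardinal, at which the \GCH\ then holds, or $\lambda$ is weakly inaccessible and Shelah's pcf conjecture fails in a strong way below $\lambda$. Apart from this last possibility, the \GCH\ cannot fail at every limit cardinal below a strongly compact cardinal, which gives a conditional negative answer to a question of Apter. It follows outright that no bounded gap in the continuum function can violate the \GCH\ everywhere below a strongly compact cardinal.
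\end{abstract}

\maketitle

\section{Introduction}
By Easton's theorem \cite{easton}, monotonicity and K\"onig's inequality are the only restrictions that \ZFC\ places on the continuum function at regular cardinals. Singular cardinals are more constrained, but even they do not force a single instance of the \GCH. Foreman and Woodin used large cardinals to construct a model in which $2^\alpha>\alpha^+$ for every infinite cardinal $\alpha$ \cite{foremanwoodin}. Later, Cummings obtained a model in which $2^\alpha=\alpha^{++}$ at all limit cardinals while the \GCH\ holds at successors \cite{cummings:gch}, and Merimovich obtained $2^\alpha=\alpha^{+n}$ for all $\alpha$, for any fixed $1<n<\omega$ \cite{merimovich}.

How much of this freedom survives below a large cardinal depends on the cardinal. Levinski showed that the \GCH\ can fail at every regular cardinal below a measurable cardinal and hold at the measurable cardinal itself \cite{levinski}. Cody and Gitman showed that, assuming \GCH, every Easton function with a closure point at a Ramsey or strongly Ramsey cardinal can be realized while preserving that cardinal \cite{codygitman}. Supercompact cardinals lie at the other extreme. Solovay proved that the \GCH\ holds at every singular strong limit cardinal above a strongly compact cardinal $\kappa$ \cite{solovay}, and if $\kappa$ is supercompact, then these instances reflect to unboundedly many cardinals below $\kappa$.

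Strongly compact cardinals have been much harder to understand, because they lack this kind of reflection. A strongly compact cardinal can be the least measurable cardinal \cite{magidor}, and the \GCH\ can hold at it while failing at every other inaccessible cardinal \cite{apter:square}.\footnote{See \cite{adu} for further results on forcing continuum patterns in the presence of strongly compact cardinals.} Woodin asked whether the \GCH\ below a strongly compact cardinal implies the full \GCH, and You recently showed that it does \cite{you}. In the opposite direction, Apter asked whether the \GCH\ can fail at every limit cardinal less than or equal to a strongly compact cardinal, and showed that it can in the absence of the axiom of choice \cite{apter:questions}.

In this article, we show that strong compactness does force instances of the \GCH\ below $\kappa$, unless a very specific pathology occurs. Recall that a set $a$ of regular cardinals is \emph{progressive} if $|a|<\min a$, and that $\pcf(a)$ is the set of cofinalities of the ultraproducts $\prod a/D$, where $D$ is an ultrafilter on $a$.

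\begin{main}
Suppose $\kappa$ is strongly compact and $\chi<\kappa$ is an uncountable regular cardinal. Then there are unboundedly many strong limit cardinals $\alpha<\kappa$ of cofinality $\chi$ such that $\lambda=2^\alpha$ is regular, $2^\beta=\lambda$ whenever $\alpha\leq\beta<\lambda$, and one of the following holds.
\begin{enumerate}
\item $\lambda=\nu^+$ for a singular cardinal $\nu$ of cofinality $\chi$. In particular, the \GCH\ holds at $\nu$.
\item $\lambda$ is weakly inaccessible, and there are a progressive set $a\of\alpha$ and a cardinal $\rho<\lambda$ with $\cf(\rho)>|a|$ such that $\sigma^+\in\pcf(a)$ for stationarily many $\sigma<\rho$.
\end{enumerate}
\end{main}

\noindent The main theorem will be derived in Section~\ref{sec:proof} from Theorems~\ref{th:power}, \ref{th:plateau} and \ref{th:inaccessible}.

Alternative (2) contradicts Shelah's pcf conjecture, which asserts that $|\pcf(a)|\leq|a|$ for infinite progressive $a$ (see \cite[\S6]{shelah:advances}). So we have the following conditional answer to Apter's question.

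\begin{corollary}\label{cor:apter}
Suppose $\kappa$ is strongly compact. Assume either that $2^\alpha$ is not weakly inaccessible for any singular strong limit $\alpha<\kappa$, or that the pcf conjecture holds for bounded subsets of $\kappa$. Then for every uncountable regular $\chi<\kappa$, the \GCH\ holds at unboundedly many singular cardinals of cofinality $\chi$ below $\kappa$.
\end{corollary}

This falls short of an answer in \ZFC\ alone: we have not been able to refute (2), and we do not know whether it is consistent. Gitik has shown that the pcf conjecture can fail \cite{gitik}. But (2) asks for more, namely that $\pcf(a)$ contain the successors of a stationary set of cardinals. This is the configuration that would arise, with $\rho=\aleph_{\omega_1}$, if $\pcf\{\aleph_n\mid 0<n<\omega\}$ were uncountable, and whether that can happen is the central open problem of pcf theory.

The next corollary needs no pcf hypothesis. It shows in particular that the continuum patterns of Cummings and Merimovich cannot hold below a strongly compact cardinal.

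\begin{corollary}\label{cor:gap}
Suppose $\kappa$ is strongly compact.
\begin{enumerate}
\item There are unboundedly many $\lambda<\kappa$ which satisfy $\lambda^{<\lambda}=\lambda$ and are not strongly inaccessible.
\item Suppose that there is $\gamma<\kappa$ such that $2^\alpha\leq\alpha^{+\gamma}$ for all singular strong limit $\alpha<\kappa$, or that the continuum function is one-to-one below $\kappa$. Then the \GCH\ holds at unboundedly many singular strong limit cardinals below $\kappa$.
\end{enumerate}
\end{corollary}

The proof does not look for an ultrapower that resembles $V$. We fix a singular strong limit cardinal $\mu$ above $\kappa$ and take any strong compactness embedding $j:V\to N$ with $j(\kappa)>\mu^+$. The model $N$ may have many cardinals between $\mu$ and $\mu^+$. We show that it must nevertheless compute $2^\beta$ to be exactly the true $\mu^+$, for $\beta=\mu$ and for every one of these cardinals $\beta$. Thus, if $N$ has a last cardinal below $\mu^+$, then the \GCH\ holds there in $N$. The argument uses only the closure of $N$, and so it extends Solovay's theorem to all sufficiently closed inner models.

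\section{Strongly compact cardinals}\label{sec:compact}
A cardinal $\kappa$ is \emph{strongly compact} if it is regular and uncountable and for every $\theta\geq\kappa$ there is a $\kappa$-complete fine ultrafilter on $P_\kappa(\theta)$. Throughout this section, $\kappa$ is strongly compact, $\mu>\kappa$ is a cardinal, $\theta=\mu^+$, and $j:V\to N$ is the ultrapower by such an ultrafilter on $P_\kappa(\theta)$. We write $j[X]$ for the pointwise image of $X$. The following facts are standard (see \cite[\S22]{kanamori}).

\begin{remark}\label{rem:ultrapower}
The critical point of $j$ is $\kappa$, the model $N$ is closed under $\kappa$-sequences, and there is $s\in N$ with $j[\theta]\of s$ and $|s|^N<j(\kappa)$. In particular, $j(\kappa)>\theta$.
\end{remark}

The argument of the next lemma goes back to Ketonen \cite{ketonen}.

\begin{lemma}\label{le:sup}
Let $\rho^*=\sup j[\theta]$.
\begin{enumerate}
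\item $\cf^N(\rho^*)<j(\kappa)$ and $\rho^*<j(\theta)$.
\item If $C$ is a club in $\rho^*$, then $E_C=\{\beta<\theta\mid j(\beta)\in C\}$ is unbounded in $\theta$ and closed under countable suprema.
\item There is $t\in N$ with $j[\mu]\of t\of j(\mu)$ and $|t|^N<\cf^N(\rho^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $s\cap\rho^*$ is cofinal in $\rho^*$, and $j(\theta)$ is regular in $N$ and greater than $j(\kappa)$. This gives (1).

Since $j$ is continuous at ordinals of countable cofinality, $E_C$ is closed under countable suprema. Given $\beta_0<\theta$, we choose an increasing sequence $\la\beta_n\mid n<\omega\ra$ such that $C$ has an element between $j(\beta_n)$ and $j(\beta_{n+1})$ for each $n$. Its supremum is in $E_C$, which proves (2).

For (3), we fix a club $C\of\rho^*$ in $N$ of order type $\cf^N(\rho^*)$. By (2), there are $\beta\in E_C$ and a surjection $e:E_C\cap\beta\to\mu$. Let $t$ be the image of $C\cap j(\beta)$ under $j(e)$. Then $t\in N$, and $|t|^N<\cf^N(\rho^*)$ because $C\cap j(\beta)$ is a proper initial segment of $C$. For $\gamma\in E_C\cap\beta$, we have $j(e(\gamma))=j(e)(j(\gamma))\in t$, and so $j[\mu]\of t$.
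\end{proof}

We shall use strong compactness through the next two lemmas. The first is the core of Solovay's argument \cite{solovay}, in the form familiar from Shelah's proof that there are bad scales above a large cardinal (see \cite{cummings:notes}). For an ideal $I$ on $\chi$ and ordinal functions $g,h$ on $\chi$, we write $g<_Ih$ if $\{\xi<\chi\mid g(\xi)\geq h(\xi)\}\in I$. Suprema of functions are taken pointwise.

\begin{lemma}\label{le:nosequence}
Suppose $I$ is a proper ideal on a cardinal $\chi<\kappa$, and $C_\delta$ is a club in $\delta$ for every limit ordinal $\delta<\theta$ of cofinality less than $\kappa$. Then there is no sequence $\la g_\beta\mid\beta<\theta\ra$ of functions from $\chi$ to $\mu$ such that
$$\sup\{g_\gamma\mid\gamma\in C_\delta\cap\beta\}<_Ig_\beta$$
for all such $\delta$ and all $\beta\in C_\delta$.
\end{lemma}
\begin{proof}
Suppose there is such a sequence, and let $\la g^*_\beta\mid\beta<j(\theta)\ra$ be its image under $j$. By Lemma~\ref{le:sup}(1), the image of the sequence of clubs is defined at $\rho^*$. Let $C$ be its value there. Note that $j(\chi)=\chi$ and $j(I)=I$. So by elementarity, for every $\beta\in E_C$ there is $\xi_\beta<\chi$ such that
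$$g^*_\gamma(\xi_\beta)<g^*_{j(\beta)}(\xi_\beta)\quad\text{for all }\gamma\in C\cap j(\beta).$$
Since $g^*_{j(\gamma)}(\xi)=j(g_\gamma(\xi))$, it follows that $g_\gamma(\xi_\beta)<g_\beta(\xi_\beta)$ for all $\gamma\in E_C\cap\beta$. The set $E_C$ has size $\theta$, so there is $\xi$ with $\xi_\beta=\xi$ for $\theta$-many $\beta\in E_C$. On these $\beta$, the map $\beta\mapsto g_\beta(\xi)$ is a strictly increasing map into $\mu$, which is impossible.
\end{proof}

The second is a reflection property in the style of Chang's conjecture.

\begin{lemma}\label{le:chang}
Suppose $L$ is a club in $\theta$ and $b_\sigma\in P_\kappa(\mu)$ for every $\sigma\in L$. Then there are an infinite set $t\of\mu$ and an ordinal $\rho<\theta$ with $|t|<\cf(\rho)<\kappa$ such that $\{\sigma\in L\cap\rho\mid b_\sigma\of t\}$ is stationary in $\rho$.
\end{lemma}
\begin{proof}
By elementarity, it suffices to check that $\rho^*$ and the set $t$ of Lemma~\ref{le:sup}(3) witness the image of this statement in $N$. The requirements on cardinalities hold by Lemma~\ref{le:sup}. If $C\in N$ is a club in $\rho^*$, then by Lemma~\ref{le:sup}(2) there is $\sigma\in E_C\cap L$. Now $j(\sigma)\in C\cap j(L)$, and the set attached to $j(\sigma)$ is $j(b_\sigma)=j[b_\sigma]\of t$.
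\end{proof}

\section{Cardinal arithmetic preliminaries}\label{sec:arithmetic}
The lemmas of this section are theorems of \ZFC. None of them is essentially new, but we include proofs of the precise forms that we need. Lemma~\ref{le:few} will be applied in $V$ and the others in an inner model.

\begin{definition}
Suppose $A$ is an unbounded subset of a limit ordinal $\beta$. A family of functions on $A$ is \emph{eventually different} if any two of its members agree only on a bounded subset of $\beta$.
\end{definition}

\begin{lemma}\label{le:many}
For every infinite cardinal $\nu$, there is an eventually different family of $\nu^+$-many functions from $\cf(\nu)$ to $\nu$.
\end{lemma}
\begin{proof}
Let $\la\nu_i\mid i<\cf(\nu)\ra$ be an increasing sequence of ordinals cofinal in $\nu$. Given functions $h_\gamma$ for $\gamma<\nu$, we choose $h(i)\in\nu\setminus\{h_\gamma(i)\mid\gamma<\nu_i\}$. Then $h$ agrees with each $h_\gamma$ only on a bounded set. So a maximal eventually different family has size greater than $\nu$.
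\end{proof}

\begin{lemma}\label{le:few}
Suppose $\mu$ is a singular strong limit cardinal, $\beta$ is a limit ordinal with $\cf(\beta)<\mu$ and $\cf(\beta)\neq\cf(\mu)$, and $|X|\leq\mu$. Then every eventually different family of functions from $\beta$ to $X$ has size at most $\mu$.
\end{lemma}
\begin{proof}
Let $c\of\beta$ be cofinal of order type $\cf(\beta)$, and write $X$ as an increasing union of sets $X_\xi$ of size less than $\mu$, for $\xi<\cf(\mu)$. Since $\cf(\beta)\neq\cf(\mu)$, for each $h$ in the family there is $\xi$ such that $\{i\in c\mid h(i)\in X_\xi\}$ is unbounded in $\beta$. The restriction of $h$ to this set determines $h$ within the family. Since $\mu$ is a strong limit, for each $\xi$ there are fewer than $\mu$ partial functions from $c$ to $X_\xi$.
\end{proof}

The next lemma uses the minimal function argument of Galvin and Hajnal \cite{galvinhajnal}. It is the reason that we work with uncountable cofinalities. We write $g<^*h$ if $g(\xi)<h(\xi)$ for all but boundedly many $\xi$, and $\prod f$ for $\prod_\xi f(\xi)$.

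\begin{lemma}\label{le:directed}
Suppose $\mu$ is a singular strong limit cardinal of uncountable cofinality $\chi$, and $\tau$ and $\theta$ are infinite cardinals with $\tau<\mu<\theta<2^\mu$. Then there are a proper ideal $I$ on $\chi$ and a function $f:\chi\to\mu$ such that $\cf(f(\xi))>\tau$ for all $\xi$, and every subset of $\prod f$ of size at most $\theta$ has a $<_I$-upper bound in $\prod f$.
\end{lemma}
\begin{proof}
Let us say that $g:\chi\to\mu$ is \emph{large on} an unbounded set $A\of\chi$ if there is an eventually different family of $\theta^+$-many ordinal functions $h$ on $A$ with $h(\xi)\leq g(\xi)$ for all $\xi\in A$. Let $\la\mu_\xi\mid\xi<\chi\ra$ be an increasing sequence of cardinals cofinal in $\mu$. The functions $\xi\mapsto X\cap\mu_\xi$, for $X\of\mu$, are eventually different, and so the function $\xi\mapsto2^{\mu_\xi}$ is large on $\chi$. Since $\chi$ is regular and uncountable, the relation $<^*$ is well-founded. We fix a $<^*$-minimal function $f$ that is large on $\chi$, together with a witnessing family $F$. Clearly $f$ vanishes only on a bounded set, and we may assume that it vanishes nowhere.

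Let $I$ consist of the bounded subsets of $\chi$, together with the unbounded sets $A$ for which some $g$ is large on $A$ and satisfies $g(\xi)<f(\xi)$ for all but boundedly many $\xi\in A$. Restricting the witnessing families shows that $I$ is closed under subsets. If $A,B\in I$ are disjoint and unbounded, then we obtain a witness for $A\cup B$ by pairing off the members of the two families and taking unions. If one of them is bounded, then we extend the witnesses for the other by $0$. Thus $I$ is an ideal, and $\chi\notin I$ by the minimality of $f$.

For $g\in\prod f$, let
$$F_g=\{h\in F\mid\{\xi<\chi\mid h(\xi)\leq g(\xi)\}\notin I\}.$$
We claim that $|F_g|\leq\theta$. Otherwise, since $2^\chi<\theta$, there is a single $A\notin I$ such that $\theta^+$-many $h\in F$ are bounded by $g$ on $A$. But then $g$ is large on $A$, and so $A\in I$. Observe also that at most $2^\chi$-many members of $F$ agree with $f$ on an unbounded set. Hence, given $G\of\prod f$ of size at most $\theta$, there is $h\in F$ with $h<^*f$ that lies in no $F_g$ for $g\in G$. After a change on a bounded set, $h$ is a $<_I$-upper bound of $G$ in $\prod f$.

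Finally, let $A=\{\xi<\chi\mid\cf(f(\xi))\leq\tau\}$. There is $G\of\prod f$ of size at most $\tau^\chi<\mu$ such that every member of $\prod f$ is bounded on $A$ by a member of $G$. Since $G$ has a $<_I$-upper bound in $\prod f$, we must have $A\in I$. Redefining $f$ to be $\tau^+$ on $A$ completes the proof.
\end{proof}

The last lemma is a case of Shelah's no holes theorem \cite[Chapter II]{shelah:book}. We use the following fact \cite[Lemma 24.10]{jech}. If $\gamma>2^\chi$ is regular, then every $<^*$-increasing sequence $\la f_i\mid i<\gamma\ra$ of ordinal functions on $\chi$ has an \emph{exact upper bound}, that is, an upper bound $g$ such that every $h<^*g$ satisfies $h<^*f_i$ for some $i$.

\begin{lemma}\label{le:noholes}
Suppose $\mu$ is a singular strong limit cardinal of cofinality $\chi$, and $\la\mu_\xi\mid\xi<\chi\ra$ is an increasing sequence of regular cardinals cofinal in $\mu$. Suppose $\gamma>\mu$ is regular and there is a $<^*$-increasing sequence of length $\gamma$ in $\prod_\xi\mu_\xi$. Then for every cardinal $\tau$ with $\chi\leq\tau<\mu$, there is a set $b$ of at most $\chi$ regular cardinals in the interval $(\tau,\mu)$ such that $\gamma\in\pcf(b)$.
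\end{lemma}
\begin{proof}
Let $g$ be an exact upper bound of the sequence. We may assume that $0<g(\xi)\leq\mu_\xi$ for all $\xi$. Let $D$ be an ultrafilter on $\chi$ containing no bounded set. The sequence is increasing and cofinal in $\prod g/D$, and so $\prod_\xi\cf(g(\xi))/D$ has cofinality $\gamma$. Since $\tau^\chi<\mu<\gamma$, the set $A=\{\xi\mid\cf(g(\xi))>\tau\}$ is in $D$. Let $b=\{\cf(g(\xi))\mid\xi\in A\}$, and let $D'$ be the projection of $D$ to $b$. Since $\chi<\min b$, the functions whose value at $\xi$ depends only on $\cf(g(\xi))$ are cofinal in $\prod_{\xi\in A}\cf(g(\xi))$. Hence $\prod b/D'$ has cofinality $\gamma$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}
We shall prove three theorems about closed inner models and then apply them to an ultrapower. For these theorems, we fix the following:
\begin{itemize}
\item a strongly compact cardinal $\kappa$,
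\item an inner model $M\models\ZFC$ closed under sequences of length less than $\kappa$,
\item a strong limit cardinal $\mu>\kappa$ of uncountable cofinality $\chi<\kappa$, and $\theta=\mu^+$.
\end{itemize}
Cardinalities, cofinalities and successors are computed in $V$ unless we indicate otherwise.

\begin{remark}\label{rem:closure}
By the closure of $M$, if either $\cf(\beta)$ or $\cf^M(\beta)$ is less than $\kappa$, then the two are equal. Every set of fewer than $\kappa$ ordinals belongs to $M$ and has the same size there. In $M$, the cardinal $\mu$ is a strong limit of cofinality $\chi$, and $\theta$ is regular. Finally, a set $X\in M$ has $|X|\leq\mu$ if and only if $|X|^M<\theta$.
\end{remark}

We start by computing $2^\mu$ in $M$. For $M=V$ this is an instance of Solovay's theorem. The point is that the value does not depend on $M$, however many cardinals $M$ has between $\mu$ and $\theta$.

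\begin{theorem}\label{th:power}
$M\models2^\mu=\theta$.
\end{theorem}
\begin{proof}
There are at least $\theta$-many functions from $\chi$ to $\mu$, and all of them are in $M$. So $(2^\mu)^M\geq\theta$.

Suppose towards a contradiction that $(2^\mu)^M>\theta$. Applying Lemma~\ref{le:directed} in $M$ with $\tau=\kappa$, we obtain $I$ and $f$. Since $P(\chi)\of M$, the set $I$ is a proper ideal on $\chi$ in $V$ as well. Working in $M$, we choose for each limit ordinal $\delta<\theta$ of cofinality less than $\kappa$ a club $C_\delta\of\delta$ of order type $\cf(\delta)$. By Remark~\ref{rem:closure}, this sequence is defined at the same ordinals $\delta$ as the one in Lemma~\ref{le:nosequence}.

Still in $M$, we construct $g_\beta\in\prod f$ by recursion on $\beta<\theta$. For each $\delta$, the function
$$u_{\delta,\beta}=\sup\{g_\gamma\mid\gamma\in C_\delta\cap\beta\}$$
is in $\prod f$, because $|C_\delta|<\kappa$ and every $f(\xi)$ has cofinality greater than $\kappa$. There are at most $\theta$-many such functions, and we let $g_\beta\in\prod f$ be a $<_I$-upper bound for all of them. In $V$, the sequence $\la g_\beta\mid\beta<\theta\ra$ contradicts Lemma~\ref{le:nosequence}.
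\end{proof}

Next, we show that the continuum function of $M$ cannot increase again before $\theta$. The reason is that the regular cardinals of $M$ between $\mu$ and $\theta$ have the wrong cofinality in $V$ to carry large eventually different families.\footnote{The proof of (2) adapts the argument by which Shelah showed that if a regular cardinal $\beta$ is collapsed and $\beta^+$ is not, then $\cf(\beta)=\cf(|\beta|)$ in the extension \cite[Chapter VII]{shelah:proper}.}

\begin{theorem}\label{th:plateau}
The following hold in $M$.
\begin{enumerate}
\item $2^\beta=\theta$ for every cardinal $\beta$ with $\mu\leq\beta<\theta$.
\item If $\theta=\nu^+$, then $\nu$ is singular of cofinality $\chi$ and $2^\nu=\nu^+$.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove (1) by induction on the cardinals $\beta$ of $M$. The case $\beta=\mu$ is Theorem~\ref{th:power}. So suppose that $\mu<\beta<\theta$, and inductively that $M\models2^{<\beta}=\theta$.

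If $\beta$ is singular in $M$, let $\gamma=\max(\mu,\cf^M(\beta))$, so that $\gamma<\beta$. In $M$, we have
$$2^\beta=(2^{<\beta})^{\cf(\beta)}=(2^\gamma)^{\cf(\beta)}=2^\gamma=\theta.$$

Suppose that $\beta$ is regular in $M$. By Remark~\ref{rem:closure}, $\cf(\beta)\geq\kappa>\chi$. Also $\cf(\beta)<\mu$, since $|\beta|=\mu$ and $\mu$ is singular. Working in $M$, we fix an injection $e$ of the set of binary sequences of length less than $\beta$ into $\theta$. For $x:\beta\to2$ in $M$, we define $h_x:\beta\to\theta$ by $h_x(i)=e(x\restrict i)$. If $x\neq y$, then $h_x$ and $h_y$ agree only on a bounded set. Since $\theta$ is regular, each $h_x$ has bounded range. Thus $({}^\beta2)^M$ is the union of the sets
$$T_\eta=\{x\in({}^\beta2)^M\mid\ran(h_x)\of\eta\}$$
for $\eta<\theta$, and the sequence of these sets belongs to $M$. By Lemma~\ref{le:few}, applied in $V$ with $X=\eta$, we have $|T_\eta|\leq\mu$, and so $|T_\eta|^M<\theta$. Hence $M\models2^\beta\leq\theta$, which completes the induction.

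For (2), suppose that $\theta=(\nu^+)^M$. Then $\mu\leq\nu<\theta$, and so $M\models2^\nu=\nu^+$ by (1). Let $\beta=\cf^M(\nu)$, and note that $\cf(\beta)<\mu$. By Lemma~\ref{le:many} in $M$, there is an eventually different family of $\theta$-many functions from $\beta$ to $\nu$. Since $|\nu|=\mu$, Lemma~\ref{le:few} in $V$ implies that $\cf(\beta)=\chi$. As $\beta$ is regular in $M$, Remark~\ref{rem:closure} gives $\beta=\chi$.
\end{proof}

It remains to consider the case in which $M$ has no last cardinal below $\theta$. Each successor cardinal of $M$ between $\mu$ and $\theta$ is then represented by a small subset of $\mu$. Strong compactness will allow us to capture stationarily many of these representations in one small set.

\begin{theorem}\label{th:inaccessible}
Suppose $\theta$ is weakly inaccessible in $M$. Then in $M$ there are a progressive set $a\of\mu$ and a cardinal $\rho<\theta$ with $|a|<\cf(\rho)<\kappa$ such that $\sigma^+\in\pcf(a)$ for stationarily many $\sigma<\rho$.
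\end{theorem}
\begin{proof}
Let $\la\mu_\xi\mid\xi<\chi\ra$ be an increasing sequence of regular cardinals of $V$ cofinal in $\mu$. This sequence, and every element of its product, belongs to $M$. In $V$, every subset of $\prod_\xi\mu_\xi$ of size at most $\mu$ has a $<^*$-upper bound in the product. To see this, write the subset as an increasing union of sets $G_\xi$ with $|G_\xi|<\mu_\xi$, and take $\xi\mapsto\sup\{g(\xi)+1\mid g\in G_\xi\}$. By Remark~\ref{rem:closure}, $M$ therefore satisfies that every subset of the product of size less than $\theta$ is bounded. So $M$ contains a $<^*$-increasing sequence of length $\theta$ in $\prod_\xi\mu_\xi$.

Let $L$ be the set of cardinals of $M$ in the interval $(\mu,\theta)$. By our assumption, $L$ is a club in $\theta$, and $(\sigma^+)^M<\theta$ for every $\sigma\in L$. Applying Lemma~\ref{le:noholes} in $M$ with $\tau=\kappa$, we choose for each $\sigma\in L$ a set $b_\sigma$ of at most $\chi$ regular cardinals of $M$ in the interval $(\kappa,\mu)$ such that
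$$M\models\sigma^+\in\pcf(b_\sigma).$$
By Lemma~\ref{le:chang} in $V$, there are $t\of\mu$ and $\rho<\theta$ with $|t|<\cf(\rho)<\kappa$ such that
$$Z=\{\sigma\in L\cap\rho\mid b_\sigma\of t\}$$
is stationary in $\rho$. In particular, $\rho$ is a limit of cardinals of $M$.

Let $a$ be the set of elements of $t$ that are greater than $\kappa$ and regular in $M$. By Remark~\ref{rem:closure}, $a\in M$, and in $M$ the set $a$ is progressive and $|a|<\cf(\rho)<\kappa$. For $\sigma\in Z$, we have $b_\sigma\of a$, and so $M\models\sigma^+\in\pcf(a)$. Thus the set $\{\sigma<\rho\mid\sigma^+\in\pcf(a)\}$, as computed in $M$, contains $Z$. It is therefore stationary in $V$, and hence also in $M$.
\end{proof}

We are now ready to prove the main theorem and its corollaries.

\begin{proof}[Proof of the Main Theorem]
Fix $\alpha_0<\kappa$. Let $\mu>\kappa$ be a strong limit cardinal of cofinality $\chi$, let $\theta=\mu^+$, and let $j:V\to N$ be the ultrapower by a $\kappa$-complete fine ultrafilter on $P_\kappa(\theta)$. By Remark~\ref{rem:ultrapower}, the preceding theorems apply with $M=N$, and
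$$j(\alpha_0)=\alpha_0<\mu<\theta<j(\kappa).$$
In $N$, the cardinal $\mu$ is a strong limit of cofinality $\chi=j(\chi)$, and $\theta$ is regular. By Theorems~\ref{th:power} and \ref{th:plateau}(1), $N$ satisfies $2^\beta=\theta$ whenever $\mu\leq\beta<\theta$. If $\theta$ is a successor cardinal in $N$, then alternative (1) holds in $N$ for $\alpha=\mu$, by Theorem~\ref{th:plateau}(2). Otherwise $\theta$ is weakly inaccessible in $N$, and alternative (2) holds in $N$ for $\alpha=\mu$, by Theorem~\ref{th:inaccessible}.

So $N$ satisfies that there is a cardinal as required between $j(\alpha_0)$ and $j(\kappa)$. By elementarity, there is one between $\alpha_0$ and $\kappa$ in $V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apter}]
In alternative (2), the cardinal $2^\alpha$ is weakly inaccessible, and $\pcf(a)$ has an unbounded intersection with $\rho$, so that $|\pcf(a)|\geq\cf(\rho)>|a|$. Either hypothesis therefore excludes (2). In alternative (1), we have $\alpha\leq\nu<\kappa$, and so the cardinals $\nu$ are unbounded in $\kappa$.
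\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $\alpha$ and $\lambda$ be as in the main theorem. Since $\lambda$ is regular and $2^{<\lambda}=\lambda$, we have $\lambda^{<\lambda}=\lambda$. Since $\lambda=2^\alpha$, it is not strongly inaccessible. This proves (1).

For (2), suppose first that the bound $2^\alpha\leq\alpha^{+\gamma}$ holds, and apply the main theorem with $\chi>\gamma$. Then $\lambda<\alpha^{+\chi}$. The interval $(\alpha,\alpha^{+\chi})$ contains no weakly inaccessible cardinal and no singular cardinal of cofinality $\chi$. So alternative (1) holds with $\nu=\alpha$. Suppose next that the continuum function is one-to-one below $\kappa$. Since it is constant on the cardinals in $[\alpha,\lambda)$, we again have $\lambda=\alpha^+$.
\end{proof}

\end{document}
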